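\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\rH}[1]{\underline{\ell^{#1}H}^1(\Gamma)}
\newcommand{\pair}[2]{\langle #1 \mid #2 \rangle}

\title{Boundary values, level sets and $\ell^p$-cohomology\\ in degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Gournay says that, on a graph with a $d$-dimensional isoperimetric profile, harmonic functions detect the reduced $\ell^p$-cohomology in degree one for $p<d/2$. We give a short, self-contained proof, with no random walks, heat kernel bounds or transport problems. It rests on one estimate for finitely supported functions, obtained by truncating at a single well-chosen level. Changing one inequality extends the range to $p<d$ (for $d>2$).
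\end{abstract}

\section{Introduction}

Throughout, $\Gamma=(X,E)$ is a connected graph of bounded valency, and $\D^p(\Gamma)$ is the space of functions on $X$ with gradient in $\ell^p(E)$. For $1\le p<\infty$, the reduced $\ell^p$-cohomology of $\Gamma$ in degree one is
\[
\rH{p}=\D^p(\Gamma)\big/\,\overline{\ell^p(X)+\rr}^{\,\D^p}.
\]
Gromov \cite[\S8.$A_1$]{Gro} asked whether it vanishes for Cayley graphs of amenable groups when $1<p<\infty$. The question is still open (see \cite[\S2.1]{AGK}), but Gournay \cite{G} settled it for $p\le2$ and for Liouville groups by means of the theorem below.

Write $\partial F$ for the set of edges with exactly one endpoint in $F\subset X$. The graph has $\IS_d$ if, for some $\kappa>0$,
\[
|F|^{1-1/d}\le\kappa\,|\partial F|\qquad\text{for every finite non-empty }F\subset X .
\]

\begin{teo}[Gournay {\cite[Theorem 1.2]{G}}]\label{t-main}
Suppose that $\Gamma$ has $\IS_d$ and that $1\le q\le p<d/2$.
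\begin{enumerate}
\item The natural map $\rH{q}\to\rH{p}$ is injective.
\item If every bounded harmonic function in $\D^p(\Gamma)$ is constant and $q<\frac{pd}{d+2p}$, then $\rH{q}=\{0\}$.
\item If $\D^p(\Gamma)$ contains a non-constant harmonic function, bounded or not, then $\rH{p}\ne\{0\}$.
\end{enumerate}
Moreover, there is a linear map $g\mapsto\tilde g$ from $\D^p(\Gamma)$ to harmonic functions which preserves boundedness and induces an injection of $\rH{p}$ into the harmonic functions modulo constants.
\end{teo}

The bound in (2) is the one from \cite[\S3.3]{G}. It covers the smaller bound $\frac{pd}{p+2d}$ printed in the introduction of that paper.

We obtain $\tilde g$ by solving the Dirichlet problem with data $g$ on larger and larger balls. The only estimate needed is Lemma \ref{l-key}, which bounds the difference between $g$ and such a solution independently of the ball. A degenerate case of the same lemma shows that functions of trivial class have a limit at infinity. The whole proof is in \S\ref{s-proof} and quotes no outside result. In \S\ref{s-cons}, which is not needed for Theorem \ref{t-main}, the range $p<d/2$ is enlarged to $p<d$, as suggested at the end of \cite[\S1]{G}.

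\section{Definitions and discussion}

\subsection{Preliminaries}

Let $D$ bound the valency. Note that $\IS_d$ forces $X$ to be infinite. Functions are real-valued; the complex case follows by taking real and imaginary parts. Orient each edge once and put $\nabla f(x,y)=f(y)-f(x)$. Norms $\|\cdot\|_p$ and the pairing $\pair{\cdot}{\cdot}$ refer to counting measure, $p'$ is the conjugate exponent of $p$, and $c_0$ is the space of functions on $X$ tending to $0$ at infinity.

The space $\D^p(\Gamma)$ is normed by $\|\nabla g\|_p+|g(o)|$ for a fixed vertex $o$. Since $\nabla$ is bounded on $\ell^p(X)$ and finitely supported functions are dense there, the class $[g]\in\rH{p}$ is zero exactly when $\nabla g$ is an $\ell^p$-limit of gradients of finitely supported functions.

A function $h$ is harmonic at $x$ if $\sum_{y\sim x}(h(x)-h(y))=0$. Three elementary facts will be used.

\medskip\noindent\emph{Summation by parts.} If $v$ is finitely supported and $h$ is harmonic on the support of $v$, then
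\begin{equation}\label{e-parts}
\pair{\nabla h}{\nabla v}=\sum_x v(x)\sum_{y\sim x}\big(h(x)-h(y)\big)=0 .
\end{equation}

\noindent\emph{Maximum principle.} If $w\in c_0$ is harmonic on its support, then $w=0$. Otherwise $w$ or $-w$ has a positive maximum, attained on a finite set which contains all neighbours of its points; this cannot happen in an infinite connected graph. Consequently, for any $g$ and any finite $F$, there is a function $u$ supported in $F$ with $g-u$ harmonic on $F$: this is a square linear system with trivial kernel.

\medskip\noindent\emph{Truncation.} Let $T_sg=\max(-s,\min(g,s))$, so that $|\nabla T_sg|\le|\nabla g|$. For $g\in\D^q(\Gamma)$ with $q<\infty$, dominated convergence gives
\begin{equation}\label{e-trunc}
\lim_{s\to0}\|\nabla T_sg\|_q=0\qquad\text{and}\qquad\lim_{s\to\infty}\|\nabla g-\nabla T_sg\|_q=0 .
\end{equation}

\subsection{Discussion}

In \cite{G}, the function $\tilde g$ is the limit of $P^ng$, where $P$ is the simple random walk operator. That proof imports Varopoulos' theorem that $\IS_d$ implies $P^n(x,y)\le Cn^{-d/2}$ (see \cite[(14.5) Corollary]{Woe}). Transport patterns then yield the convergence of $P^ng$, a further estimate compares $g$ with $\tilde g$ near infinity, and Young's inequality for the Green kernel controls $g-\tilde g$. Later treatments still derive the Green kernel bound from Varopoulos' theorem; see \cite[Lemma 4.3]{G-tr}, and the reference made there to Gournay's survey of the subject. Here Lemma \ref{l-key} replaces all four steps, the heat kernel bound included.

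The tools are classical. Testing an elliptic equation against a truncation of its solution is Stampacchia's method \cite{Sta}, and weak-type bounds are obtained this way in \cite{B+}. Cutting between the levels $t$ and $2t$, and passing from isoperimetry to functions by the co-area formula, are familiar from Maz'ya's work on Sobolev inequalities; see \cite{Maz} and \cite{BCLS}. The exhaustion in Lemma \ref{l-bv} is a standard construction of the Royden decomposition \cite{Soa}. For exponent $2$, the link between a sup-norm inequality and vanishing at infinity, used in Lemma \ref{l-triv}, is in Keller, Lenz, Schmidt \& Wojciechowski \cite[Theorem 2.1]{KLSW}. Both truncations in \eqref{e-trunc} are used in \cite{G}, where they are traced to Strichartz and to Holopainen \& Soardi respectively; the dominated convergence argument for the second is in \cite[Remark 4.1]{G-tr}.

Items (1) and (3) can also be deduced from the usual Sobolev inequality, even for $p<d$, and we claim no novelty for that observation. It does not produce the harmonic function required in (2). The point of this note is that one elementary estimate gives all three items.

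\section{Boundary values and level sets}\label{s-proof}

In this section $\Gamma$ has $\IS_d$.

\subsection{Level sets}

\begin{lem}\label{l-key}
Let $1\le q<p\le\infty$ satisfy $\frac1q>\frac1p+\frac2d$. There is a constant $C=C(p,q,d,\kappa,D)$ such that, if $g\in\D^q(\Gamma)$, $u$ is finitely supported and $g-u$ is harmonic on the support of $u$, then
\[
\|u\|_p\le C\,\|\nabla g\|_q .
\]
\end{lem}

\begin{proof}
By symmetry it is enough to bound the positive part $u_+$, which we may assume is non-zero. Define $r\in\,]0,p[$ by $\frac1r=\frac1q-\frac2d$, and put
\[
A_s=\{x: u(x)\ge s\},\qquad M=\max_{s>0}\ s\,|A_s|^{1/r}.
\]
The maximum exists because $u$ takes finitely many values. The $k$-th largest value of $u_+$, counted with multiplicity, is at most $Mk^{-1/r}$. As $(k^{-1/r})_{k\ge1}\in\ell^p$, it suffices to bound $M$.

Let the maximum be attained at $s=2t$, and let $N=|A_{2t}|$. Comparison with $s=t$ gives $|A_t|\le2^rN$. Set
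\[
v=\min\big((u-t)_+,\,t\big).
\]
Then $|\nabla v|\le t$, and $\nabla v$ vanishes on edges not meeting $A_t$, so it is non-zero on at most $m:=2^rDN$ edges. Since $v$ is a non-decreasing $1$-Lipschitz function of $u$, we have $(\nabla v)^2\le\nabla u\,\nabla v$ on each edge. By \eqref{e-parts} with $h=g-u$ and H\"older's inequality,
\begin{equation}\label{e-upper}
\|\nabla v\|_2^2\le\pair{\nabla u}{\nabla v}=\pair{\nabla g}{\nabla v}\le\|\nabla g\|_q\,\|\nabla v\|_{q'}\le\|\nabla g\|_q\;t\,m^{1-1/q}.
\end{equation}
On the other hand, $|\nabla v(e)|$ is the length of $\{s\in[t,2t]:e\in\partial A_s\}$, and $|A_s|\ge N$ for $s\in[t,2t]$. By $\IS_d$ and Cauchy--Schwarz,
\begin{equation}\label{e-lower}
t\,N^{1-1/d}\le\kappa\int_t^{2t}|\partial A_s|\,\mathrm{d}s=\kappa\,\|\nabla v\|_1\le\kappa\,m^{1/2}\,\|\nabla v\|_2 .
\end{equation}
Square \eqref{e-lower} and insert \eqref{e-upper} to get
\[
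M=2t\,N^{1/q-2/d}\le2\kappa^2(2^rD)^{2-1/q}\,\|\nabla g\|_q.\qedhere
\]
\end{proof}

\subsection{Boundary values}

\begin{lem}\label{l-bv}
Let $1\le q<d/2$ and $g\in\D^q(\Gamma)$. There is a unique harmonic function $\tilde g$ with $g-\tilde g\in c_0$. Moreover $g-\tilde g\in\ell^p(X)$ whenever $\frac1q>\frac1p+\frac2d$.
\end{lem}

\begin{proof}
Let $u_n$ be supported in the ball of radius $n$ around $o$, with $g-u_n$ harmonic on that ball. By Lemma \ref{l-key}, the sequence $(u_n)$ is bounded in $\ell^p(X)$ for every $p$ as in the statement. A subsequence therefore converges pointwise to some $u$, which lies in all these spaces by Fatou's lemma. Some of these $p$ are finite, so $u\in c_0$. The function $\tilde g=g-u$ is harmonic, and uniqueness is the maximum principle.
\end{proof}

\begin{lem}\label{l-triv}
Let $1\le q<d/2$ and $g\in\D^q(\Gamma)$. Then
\[
[g]=0\in\rH{q}\quad\Longleftrightarrow\quad g\in c_0+\rr\quad\Longleftrightarrow\quad\tilde g\text{ is constant}.
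\]
\end{lem}

\begin{proof}
The second equivalence follows from the characterisation of $\tilde g$ in Lemma \ref{l-bv}. If $g\in c_0$, then $g-T_sg$ is finitely supported for $s>0$, and letting $s\to0$ in \eqref{e-trunc} gives $[g]=0$. Adding a constant does not change the class.

Conversely, let $\nabla f_n\to\nabla g$ in $\ell^q(E)$ with $f_n$ finitely supported. Apply Lemma \ref{l-key} with both functions equal to $f_n-f_k$; their difference is $0$, which is harmonic. This gives $\|f_n-f_k\|_\infty\le C\|\nabla f_n-\nabla f_k\|_q$. So $f_n$ converges uniformly to some $f\in c_0$. Then $\nabla f=\nabla g$, and $g-f$ is constant.
\end{proof}

\subsection{Injectivity and vanishing}

\begin{proof}[Proof of Theorem \ref{t-main}]
(1) The condition $g\in c_0+\rr$ of Lemma \ref{l-triv} does not involve the exponent.

(2) The assumption on $q$ reads $\frac1q>\frac1p+\frac2d$. If $g\in\D^q(\Gamma)$ is bounded, then $\tilde g$ is bounded, and Lemma \ref{l-bv} gives $\tilde g\in\D^q(\Gamma)+\ell^p(X)\subset\D^p(\Gamma)$. Hence $\tilde g$ is constant and $[g]=0\in\rH{q}$. For an arbitrary $g\in\D^q(\Gamma)$ we thus have $[T_sg]=0$ for all $s$, and letting $s\to\infty$ in \eqref{e-trunc} gives $[g]=0$.

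(3) A harmonic $h\in\D^p(\Gamma)$ satisfies $\tilde h=h$. If it is not constant, then $[h]\ne0$ by Lemma \ref{l-triv}.

Finally, $g\mapsto\tilde g$ is linear by uniqueness, preserves boundedness because $g-\tilde g\in c_0$, and induces the stated injection by Lemma \ref{l-triv}.
\end{proof}

\begin{rmk}
The function $\tilde g$ is the boundary value of \cite{G}. Indeed $P^n(x,y)\to0$ on every infinite connected graph of bounded valency, so $P^ng-\tilde g=P^n(g-\tilde g)\to0$ pointwise.
\end{rmk}

\section{Consequences for larger exponents}\label{s-cons}

The restriction to exponents below $d/2$ comes only from the last inequality in \eqref{e-upper}, which can be sharpened.

\begin{prop}\label{p-ext}
Let $\Gamma$ have $\IS_d$ with $d>2$, let $1\le q<d$, and put
\[
r=\frac{dq}{d-\max(2,q)} .
\]
Then the estimate of Lemma \ref{l-key} holds for all $p\in\,]r,\infty]$.
\end{prop}

\begin{proof}
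Repeat the proof of Lemma \ref{l-key} with this $r$. Write $a=\|\nabla v\|_2$, and let $\lesssim$ denote inequality up to a factor depending on $q,d,\kappa,D$. By \eqref{e-lower} and \eqref{e-upper},
\[
t\,N^{1/2-1/d}\lesssim a\qquad\text{and}\qquad a^2\le\|\nabla g\|_q\,\|\nabla v\|_{q'} .
\]
If $q\ge2$, then $\|\nabla v\|_{q'}\le m^{1/2-1/q}a$. So $a\lesssim N^{1/2-1/q}\|\nabla g\|_q$, and therefore $tN^{1/q-1/d}\lesssim\|\nabla g\|_q$.

If $q\le2$, then $|\nabla v|\le t$ gives $\|\nabla v\|_{q'}\le t^{2/q-1}a^{2-2/q}$. So $a^{2/q}\le t^{2/q-1}\|\nabla g\|_q$, and therefore $tN^{(1-2/d)/q}\lesssim\|\nabla g\|_q$.

In both cases $M=2tN^{1/r}\lesssim\|\nabla g\|_q$.
\end{proof}

The rest of \S\ref{s-proof} uses the conditions on the exponents only to invoke Lemma \ref{l-key} and to have $q<p$. The same arguments therefore give the following.

\begin{cor}\label{c-ext}
Let $\Gamma$ have $\IS_d$ with $d>2$. Items (1) and (3) of Theorem \ref{t-main}, and its last assertion, hold for $1\le q\le p<d$. Furthermore $\rH{q}=\{0\}$ if $1\le q<d$ and, for some $p>\frac{dq}{d-\max(2,q)}$, every bounded harmonic function in $\D^p(\Gamma)$ is constant.
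\end{cor}

For $1<q<d/2$ this includes the endpoint $p=\frac{dq}{d-2q}$, which appears in the restatement \cite[Theorem 5]{G-lamp} of the theorem. It also shows that a Liouville graph with $\IS_d$, $d>2$, has $\rH{q}=\{0\}$ for all $1\le q<d$.

\begin{exa}
Injectivity can fail at $p=d$. As in \cite[\S4.2]{G}, join two copies of $\zz^d$, $d\ge3$, by an edge between their origins. This graph has $\IS_d$. The indicator function $g$ of the first copy has finitely supported gradient and no limit at infinity, so $[g]\ne0$ in $\rH{1}$ by Lemma \ref{l-triv}. Let $f_n(x)=\big(1-\log(1+|x|)/\log n\big)_+$ on the first copy and $f_n=0$ on the second. Then $\|\nabla(g-f_n)\|_d^d=O\big((\log n)^{1-d}\big)$, so $[g]=0$ in $\rH{d}$.
\end{exa}

\end{document}
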